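\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ec}{\mathcal E}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Time Reversal and the Number of Brake Orbits]
{Orthogonal Geodesic Chords, Time Reversal and the Number of Brake Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giamb\`o, Giannoni and Piccione reduced the search for brake orbits to the
search for orthogonal geodesic chords in a strongly concave manifold. We show
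that the reduced problem may have a single solution. In every dimension
$m\ge2$ there is a strongly concave disk with exactly one such chord, and a
strongly concave annulus with exactly one crossing chord. This disproves
several multiplicity statements, including the one on which the announced
proof of Seifert's conjecture rests. We then count brake orbits directly. For a
reversible, fiberwise convex Hamiltonian with a compact regular potential well
of any topology, and with nondegenerate brake orbits, their number is at least
the sum of the mod $2$ Betti numbers of the well. It is at least $m$ if
$m\le4$, or if the Hamiltonian is convex; no central symmetry is required.
Seifert's conjecture in full generality is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Counting periodic motions of a given energy is one of the oldest problems in
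which mechanics and topology meet. In a reversible system the simplest such
motions are the \emph{brake orbits}, which start at rest on the boundary of the
potential well, come to rest again, and then retrace their path. Seifert
\cite{Sei} found one in every well homeomorphic to the $m$-dimensional disk,
and conjectured that there are always $m$. A harmonic oscillator with
rationally independent frequencies has exactly that many. Existence was later
proved for all compact regular wells \cite{Bol,GZ,Ben} and for Hamiltonians
that are not quadratic in the momenta \cite{Wein}. Bolotin and Kozlov \cite{BK}
bounded the number of orbits from below in terms of the fundamental group of
the well with its boundary collapsed. The obstacle to using higher homology is
that a variational method may detect the same orbit several times, through its
iterates.

Giamb\`o, Giannoni and Piccione \cite{GGP05} proposed a way to discard the
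iterates. Removing the points within a small Jacobi distance of the boundary
leaves a strongly concave manifold, and each of its orthogonal geodesic chords
extends to a brake orbit \cite[Theorem~5.9]{GGP05}. They gave a parallel
reduction for homoclinic orbits, which leads to chords crossing an annulus. A
Finsler version for brake orbits is in \cite{CG}. In a strongly concave disk
they then obtained one chord \cite{GGP10}, and in an annulus two crossing
chords \cite{GGP11}. In \cite{GGP15} they obtained two chords in a disk and
conjectured $m$, as in Bos' theorem for convex disks \cite{Bos}. The preprint
\cite{GGP20} asserts this bound under a mild hypothesis on tangent geodesics,
and deduces Seifert's conjecture from it.

A second line of work uses index iteration. Liu and Zhang \cite{LZ} found $m$
brake orbits on convex reversible hypersurfaces of $\R^{2m}$ that are also
centrally symmetric. Without central symmetry, Frauenfelder and Kang \cite{FK}
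treated the dynamically convex case in $\R^4$. In higher dimensions Kim, Kim
and Kwon \cite{KKK} stated the bound $m$ for nondegenerate systems under an
index condition implied by convexity. Liu and Xie \cite[Remark~1.4]{LX}
observed that this argument overlooks the even iterates, which are fixed by
time reversal, and they recovered the conclusion under central symmetry.

Our first result, Theorem~\ref{thm:chords}, shows that the optimal lower bound
in both reduced problems of \cite{GGP05} is one. The disk in our example is
produced by that very reduction, from a convex polynomial potential close to an
oscillator in $2:1$ resonance. All of its brake orbits but one return too close
to the boundary to be seen as chords. The examples contradict the chord
theorems of \cite{GGP11,GGP15}, the conjecture in \cite{GGP15}, and, for $m=2$,
Theorem~3.6 of \cite{GGP20}. They do not contradict \cite{GGP05} or Seifert's
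conjecture, but the latter has to be regarded as open. A disk with a single
chord was announced earlier in \cite{GGP12}, also by way of a harmonic
oscillator. That example, a slightly displaced ball for the isotropic
oscillator, has further chords, symmetric about its axis.

Our second result, Theorem~\ref{thm:main}, keeps the iterates and counts all
brake orbits. It applies to every compact regular well $\overline\Omega_E$ and
every reversible fiberwise convex Hamiltonian whose brake orbits are
nondegenerate. Put $b_j=\dim H_j(\overline\Omega_E,\partial\Omega_E;\Z_2)$, and
let $i_*\ge2$ be the least Morse index of a brake orbit. Then the number $r$ of
brake orbits satisfies
\[
 r\ge(i_*-1)\sum_j b_j,\qquad
 r\ge\min\Big\{\sum_j j\,b_j,\ \sum_j b_j+\sum_j b_{2j}+3\Big\}.
\]
Seifert's bound $r\ge m$ follows, for nondegenerate systems, in three cases
(Corollary~\ref{cor:seifert}): all wells of dimension at most four, convex
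potentials on manifolds of nonnegative curvature, and convex Hamiltonians on
$\R^{2m}$ without central symmetry. We do not obtain it for degenerate systems,
nor for $m\ge5$ in the presence of orbits of low index.

The proof combines a Smith inequality, a uniform bound on the lifetime of
homology classes, and recurrence of the index. This strategy comes from
Shelukhin \cite{She} and from \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, who
use it for periodic orbits in Floer theory. The index computations follow Bott
\cite{Bott} and the common index jump method of Long and Zhu \cite{LoZ},
developed for brake orbits in \cite{LZ}. The main new step is
Lemma~\ref{lem:moves}, which controls the even iterates.

\section{Geodesic Chords and Brake Orbits}\label{sec:prelim}

All data are smooth, $M$ is a manifold of dimension $m\ge2$, and homology and
cohomology have coefficients in $\Z_2$. We use the terminology of
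\cite{GGP05}.

\begin{defin}
Let $D$ be a relatively compact open set with smooth boundary in a Riemannian
manifold. We call $\overline D$ \emph{strongly concave} if the second
fundamental form of $\partial D$ is definite, with the sign for which geodesics
tangent to $\partial D$ move into $D$. A \emph{weak orthogonal geodesic chord}
(WOGC) is a nonconstant geodesic in $\overline D$ that is normal to
$\partial D$ at both ends. It is an \emph{orthogonal geodesic chord} (OGC) if
it meets $\partial D$ only there. It is \emph{crossing} if its ends lie on
different components of $\partial D$. Chords with the same image are
identified.
\end{defin}

Let $H:T^*M\to\R$ be even and superlinear in the momentum $p$, with positive
definite Hessian on the fibers, and put $V(q)=H(q,0)$. Fix a regular value $E$
of $V$ and set $\Omega_E=\{V<E\}$. We always assume that the \emph{well}
$\overline\Omega_E=\{V\le E\}$ is compact and connected, with nonempty
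boundary. For $Q\in\partial\Omega_E$, let $q(t,Q)$ be the motion that starts at
rest from $Q$. It is even in $t$. It is a \emph{brake orbit} if
$\dot q(\tau,Q)=0$ for some $\tau>0$. The least such $\tau$ is its half period,
and then $q(\tau,Q)\ne Q$. Brake orbits with the same image are identified.

The Hamiltonian is \emph{natural} if $H=\frac12|p|^2+V(q)$ for a Riemannian
metric $g$. In that case the motions of energy $E$ are reparameterized
geodesics of $g_E=(E-V)g$. Let $d_E$ be the $g_E$-distance from
$\partial\Omega_E$, and put
\[
 D_\delta=\{d_E>\delta\},\qquad
 s(t,Q)=\frac1{\sqrt2}\int_0^t|\dot q(t',Q)|^2\,\dd t' .
\]
Thus $s(t,Q)$ is the $g_E$-length of the motion up to time $t$. We need two
results of \cite{GGP05}. By Proposition~4.1 and Lemma~5.1 of that paper,
\begin{equation}\label{eq:dist}
 d_E(z)=\min\{s(t,Q):t\ge0,\ q(t,Q)=z\}.
\end{equation}
By Proposition~5.8 and Theorem~5.9 there, $\overline D_\delta$ is strongly
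concave for all small $\delta>0$.

\begin{lem}\label{lem:collar}
Let $H$ be natural. If $t_0>0$ is small, and $\delta>0$ is small in terms of
$t_0$, then:
\begin{enumerate}
\item $(t^2,Q)\mapsto q(t,Q)$ is a diffeomorphism of
$[0,t_0^2]\times\partial\Omega_E$ onto a collar of $\partial\Omega_E$, and
$\{d_E\le\delta\}$ is the part of the collar where $s\le\delta$, on which
$t<t_0$;
\item $\overline D_\delta$ is strongly concave and diffeomorphic to
$\overline\Omega_E$, and the geodesics entering it normally are the curves
$q(\cdot,Q)$.
\end{enumerate}
Both statements persist, with the same $t_0$ and $\delta$, for potentials
$C^\infty$-close to $V$.
\end{lem}

\begin{proof}
Being even in $t$, the motion is a smooth function of $(t^2,Q)$. Its derivative
in $t^2$ at $t=0$ is $-\frac12\nabla V(Q)$, which is transverse to
$\partial\Omega_E$. This gives the collar. Take $\delta<\min_Qs(t_0,Q)$. Then
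\eqref{eq:dist} gives (1), and $d_E=s$ near $\partial D_\delta$. The
trajectories minimize the distance, so they are normal to this smooth level
set, and (2) follows. The collar and the hypersurface $\{s=\delta\}$ depend
smoothly on $V$, and all the conditions used are open.
\end{proof}

Call a pair $(T,Q)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 T\ge t_0,\qquad \dot q(T,Q)=0,\qquad
 q(t,Q)\in\overline D_\delta\ \text{ for } t_0\le t\le T-t_0 .
\end{equation}
By Lemma~\ref{lem:collar}, every WOGC of $\overline D_\delta$ extends to the
motion of an admissible pair.

\section{Concave Disks and Annuli with a Single Chord}\label{sec:examples}

In this section $q=(x,y)\in\R\times\R^{m-1}$, the metric $g$ is Euclidean,
$E=2$, and
\[
 V_0(x,y)=2x^2+\tfrac12|y|^2 .
\]
All potentials are considered on the set $\{V_0<3\}$. For $V_0$, the motion
starting at rest from $Q=(A,B)$ is
\begin{equation}\label{eq:osc}
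 q(t,Q)=(A\cos2t,\ B\cos t),\qquad A^2+\tfrac14|B|^2=1 .
\end{equation}
We fix $t_0<\pi/4$ as in Lemma~\ref{lem:collar}.

\begin{prop}\label{prop:disk}
For every small $\delta>0$ there are polynomial potentials $V$, arbitrarily
close to $V_0$, such that $\overline D_\delta$ has exactly one WOGC, which is
an OGC. The same holds for all potentials close enough to such a $V$.
\end{prop}

\begin{proof}
The motion \eqref{eq:osc} lies on $\partial\Omega_E$ at time $\pi$, and at time
$\pi/2$ it passes through $(-A,0)$. So there is $b\in\left]0,1\right[$ such
that, for all potentials near $V_0$, we have $q(\pi,Q)\notin\overline D_\delta$
for every $Q$, and $q(\pi/2,Q)\notin\overline D_\delta$ whenever $|B|\le b$.
Hence every admissible pair satisfies
\begin{equation}\label{eq:times}
 T<\pi+t_0,\qquad\text{and}\qquad T<3\pi/4\ \text{ if }|B|\le b .
\end{equation}
Choose $n$ with $(2n+1)(1-b^2/8)^n\le\frac12$, and set
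\[
 V=V_0+\varepsilon|y|^2h(x),\qquad
 h(x)=\sum_{j=0}^{n-1}\frac{x^{2j+1}}{c_j},\qquad
 c_j=\frac12\int_0^\pi\cos^{2j+2}2t\,\dd t .
\]
Since $\cos^2t=\frac12(1+\cos2t)$, we have
\begin{equation}\label{eq:avg}
 G(A):=\int_0^\pi h(A\cos2t)\cos^2t\,\dd t=\sum_{j=0}^{n-1}A^{2j+1},
 \qquad (1-A^2)G(A)=A-A^{2n+1}.
\end{equation}
The motion from $(A,B)$ has $y=B\varphi$, where $\varphi(0)=1$,
$\dot\varphi(0)=0$ and
\[
 \ddot x+4x=-\varepsilon|B|^2\varphi^2h'(x),\qquad
 \ddot\varphi+\varphi=-2\varepsilon h(x)\varphi .
\]
Uniformly in $Q$, we have $|B|^2=4(1-A^2)+O(\varepsilon)$, and
$x=A\cos2t+O(\varepsilon)$, $\varphi=\cos t+O(\varepsilon)$ in $C^1[0,2\pi]$.

Let $\varepsilon>0$ be small, and suppose that $(T,Q)$ is admissible with
$B\ne0$. Then $\dot\varphi(T)=0$, so $T=\pi+\sigma$ with
$\sigma=O(\varepsilon)$. By \eqref{eq:times} we have $|B|>b$, and therefore
$A^2\le1-b^2/8$. Variation of constants gives
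\begin{align*}
 \dot\varphi(T)&=\sigma+2\varepsilon G(A)+O(\varepsilon^2),\\
 \dot x(T)&=-4A\sigma-\varepsilon|B|^2G'(A)+O(\varepsilon^2).
\end{align*}
The first expression vanishes. Substituting for $\sigma$ in the second and
using \eqref{eq:avg}, we get
\[
 \dot x(T)=-4\varepsilon\big((1-A^2)G\big)'(A)+O(\varepsilon^2)
 =-4\varepsilon\big(1-(2n+1)A^{2n}\big)+O(\varepsilon^2)<0 .
\]
This contradicts $\dot q(T)=0$. So the only possible admissible pairs are
$T=\pi/2$, $Q=(\pm1,0)$, which describe the oscillation along the $x$-axis.

By the symmetry $y\mapsto-y$, a point of the axis lying in the collar has its
collar coordinate $Q$ on the axis. So the axis meets $\{d_E\le\delta\}$ only in
its two end segments, and the rest of it is an OGC.

At the two admissible pairs the differential of $(T,Q)\mapsto\dot q(T,Q)$ is
invertible, because $\ddot x(\pi/2)\ne0$ and $\dot\varphi(\pi/2)\ne0$. The
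conditions \eqref{eq:adm} are closed, and \eqref{eq:times} bounds $T$. Hence a
potential close enough to $V$ has at most two admissible pairs. They come from
the continuation of the axial orbit, which still meets $\overline D_\delta$ in
an OGC.
\end{proof}

Call a nonconstant geodesic in $\overline D_\delta$ \emph{special} if it is
tangent to the boundary at one end, and tangent or normal to it at the other.
The additional hypothesis of \cite[Theorem~3.6]{GGP20} is that some interior
point lies on no special geodesic of length below a certain constant.

\begin{lem}\label{lem:special}
Let $m=2$. Arbitrarily close to the potential $V$ of
Proposition~\ref{prop:disk} there are potentials for which almost every point
of $D_\delta$ lies on no special geodesic of any length.
\end{lem}

\begin{proof}
Let $\psi$ be small and supported in $\overline D_\delta$. Then $e^\psi g_E$ is
the Jacobi metric of the potential $E-e^\psi(E-V)$, for which $D_\delta$ is
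unchanged. The unit vectors tangent or normal to $\partial D_\delta$ form a
closed curve $\Gamma$, with several components, in the three-dimensional
manifold of directions. For $v\in\Gamma$, let $\Phi(\psi,v,l)$ be the direction
of the $e^\psi g_E$-geodesic with initial velocity $v$ after length $l>0$.

Suppose that $\Phi(\psi,v,l)\in\Gamma$ and that the interior of the arc lies in
$D_\delta$. The arc cannot overlap itself, so it has an interior point through
which it passes only once. A variation $\chi$ of $\psi$ supported near that
point adds the forcing term $\frac12\partial_\nu\chi$ to the normal Jacobi
equation. It can therefore produce any normal displacement and any change of
direction at the end of the arc. Together with the variation of $l$, this shows
that $\Phi$ is a submersion at $(\psi,v,l)$.

By the parametric transversality theorem, for generic $\psi$ such pairs $(v,l)$
are isolated, since $2+1-3=0$. So there are only countably many such arcs, and
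their union has measure zero. By strong concavity a special geodesic touches
the boundary at finitely many instants, tangentially at the intermediate ones.
It is thus a concatenation of these arcs.
\end{proof}

The annulus is obtained from the unperturbed oscillator.

\begin{prop}\label{prop:annulus}
For $V=V_0$ and every small $\delta>0$ there is a point $z\in D_\delta$ joined
to $\partial D_\delta$ by exactly one geodesic in $\overline D_\delta$ that is
normal to the boundary.
\end{prop}

\begin{proof}
Write $\delta=\lambda^3$. Fix a unit vector $e\in\R^{m-1}$, and put
$A=(1-\lambda^2/4)^{1/2}$, $Q_\pm=(A,\pm\lambda e)$ and
\[
 z=q(\lambda,Q_+)=(\xi,\eta e),\qquad
 \xi=A\cos2\lambda,\quad\eta=\lambda\cos\lambda .
\]
Suppose that $q(t,Q)=z$ with $0<t\le\pi$, and let $u=\cos^2t$. By
\eqref{eq:osc} we have $u\ne0,\frac12$ and
\[
 \frac{\xi^2}{(2u-1)^2}+\frac{\eta^2}{4u}=1 .
\]
For $u<\frac12$ the left side is at least
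\[
 \xi^2(1+4u)+\frac{\eta^2}{4u}\ge\xi^2+2\xi\eta=1+2\lambda+O(\lambda^2)>1 .
\]
For $u>\frac12$ it is strictly decreasing. So $(t,Q)$ is either
$(\lambda,Q_+)$ or $(\pi-\lambda,Q_-)$.

By \eqref{eq:dist},
$d_E(z)=s(\lambda,Q_+)=\frac{16}{3\sqrt2}\lambda^3(1+o(1))>\delta$. So
$z\in D_\delta$, and the first motion gives a shortest geodesic from
$\partial D_\delta$ to $z$. The second motion passes through $(-A,0)$ at time
$\pi/2$, before reaching $z$, and
\[
 d_E(-A,0)\le\int_A^1\sqrt{2(1-x^2)}\,\dd x\le\sqrt2\,(1-A^2)^{3/2}
 =\tfrac{\sqrt2}8\lambda^3<\delta .
\]
So it leaves $\overline D_\delta$ on the way. Finally, every motion is outside
$\overline D_\delta$ at time $\pi$, so later times do not occur.
\end{proof}

Remove from $\overline D_\delta$ a small open geodesic ball centered at $z$.
What remains is a strongly concave annulus. Each of its crossing WOGCs
continues radially to $z$, so there is exactly one. We have proved the main
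result of this section.

\begin{teo}\label{thm:chords}
Let $m\ge2$.
\begin{enumerate}
\item There is a strongly concave Riemannian $m$-disk with exactly one OGC and
no other WOGC. It can be taken to be the domain $\overline D_\delta$ of a
strictly convex polynomial potential.
\item For $m=2$ there is a strongly concave disk with exactly one OGC and no
other WOGC in which almost no point lies on a special geodesic.
\item There is a strongly concave Riemannian annulus $S^{m-1}\times[0,1]$ with
exactly one crossing OGC and no other crossing WOGC.\qed
\end{enumerate}
\end{teo}

\begin{rem}
A shortest curve between the two boundary components of an annulus is a
crossing OGC, and the existence of one chord in a strongly concave disk is the
theorem of \cite{GGP10}. So the number one in Theorem~\ref{thm:chords} is
optimal.
\end{rem}

\section{The Maupertuis Functional and Time Reversal}\label{sec:functional}

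We return to a general Hamiltonian $H$ as in Section~\ref{sec:prelim}.

\subsection{The variational framework}
Let $L$ be the Legendre transform of $H$, and put $L_0=L+V$. The function $L_0$
is even in $v$ and vanishes to second order at $v=0$.

Brake orbits of energy $E$ depend only on $H$ near $H^{-1}(E)$, so we may
normalize the data elsewhere. We take $M$ to be $\overline\Omega_E$ with a
cylinder $\partial\Omega_E\times[0,\infty[$ attached, with a metric that is a
product at infinity. We let $V=E+e^\rho-1$, where the collar coordinate $\rho$
ranges over $]-2a,\infty[$. We also let $L_0$ be a constant multiple of $|v|^2$
outside a compact set, keeping it even and fiberwise convex (see \cite{Abb}).
Then $\partial_v^2L_0$ is uniformly positive, and
\begin{equation}\label{eq:growth}
 C^{-1}|v|^2\le L_0\le C|v|^2,\qquad
 |\partial_q^{\,j}\partial_v^{\,l}L_0|\le C|v|^{2-l}\quad(j+l\le2).
\end{equation}
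Let $X=\chi(\rho)\partial_\rho$, where $\chi\ge0$ vanishes near $-2a$ and
equals $1$ for $\rho\ge-a$. For some $c_0>0$, everywhere on $M$,
\begin{equation}\label{eq:virial}
 \dd V(X)\ge0,\qquad \dd V(X)+E-V\ge c_0 .
\end{equation}

For $x\in H^1([0,1],M)$, with free endpoints, and $T>0$, set
\[
 K(x)=\int_0^1|x'|^2,\qquad U(x)=\int_0^1\big(E-V(x)\big),
\]
\[
 S(x,T)=T\int_0^1L_0(x,x'/T)+T\,U(x),\qquad
 F(x)=\max\{0,\ \inf_{T>0}S(x,T)\}.
\]
The function $S$ is of class $C^1$ and convex in $T$, strictly so if $K>0$. We
have $F>0$ exactly when $K>0$ and $U>0$. On that set the infimum is attained at
a unique $T(x)$, the function $F$ is of class $C^1$, and
\begin{equation}\label{eq:compare}
 C^{-1}\sqrt{KU}\le F\le C\sqrt{KU}.
\end{equation}
The critical points of $F$ at positive levels correspond to those of $S$. These
are the motions $q(t)=x(t/T)$ of energy $E$ that are at rest at both ends.

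So let $\gamma$ be a brake orbit $q$ with half period $\tau$ and action
$\ell=\int_0^\tau p\,\dot q\,\dd t>0$. For each $k\ge1$ it gives two critical
points at the level $k\ell$, namely
\[
 q|_{[0,k\tau]}\qquad\text{and}\qquad q|_{[\tau,(k+1)\tau]}.
\]
We call them the critical points of the iterate $\gamma^k$.

\begin{defin}
The brake orbit $\gamma$ is \emph{nondegenerate} if, for every $k\ge1$, the
second variation of $S$ is nondegenerate at both critical points of $\gamma^k$.
Equivalently, they are nondegenerate zeros of $(T,Q)\mapsto\dot q(T,Q)$. The
index of the second variation at a critical point $x$ is denoted by $i(x)$.
\end{defin}

In the rest of this section we assume that there are finitely many brake orbits
and that all are nondegenerate. A number $t>0$ is \emph{regular} if it is not a
critical value of $F$.

\begin{lem}\label{lem:PS}
$F$ satisfies the Palais--Smale condition at every positive level.
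\end{lem}

\begin{proof}
Consider a Palais--Smale sequence at a positive level, with $T=T(x)$. Both
terms of $S$ are positive, so $K/T$ and $TU$ are bounded. By
\eqref{eq:growth} and \eqref{eq:virial},
\[
 \dd F(x)[X\circ x]\le CK/T+T(U-c_0).
\]
The norm of $X\circ x$ is $O(1+\sqrt K)=O(1+\sqrt T)$. Hence $T$ and $K$ are
bounded. Since $U$ is bounded above, \eqref{eq:compare} bounds $K$ away from
zero, and so $T$ is bounded away from zero. Each path meets $\Omega_E$, because
$U>0$. A subsequence therefore converges weakly and uniformly, with $T$
converging to a positive limit. Test $\dd F$ on the difference between a path
and the limit. The uniform convexity of $L$ in $v$ then gives strong
convergence.
\end{proof}

\subsection{The sublevels}
Put $Y_t=\{F<t\}$ for $t>0$, and $Y_0=\{U<0\}$. The group $G=\Z_2$ acts on
paths by $x(s)\mapsto x(1-s)$ and preserves these sets. It exchanges the two
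critical points of $\gamma^k$ when $k$ is odd, and fixes each of them when $k$
is even. A fixed path $x$ is determined by its first half, which we denote by
$x/2$, and $F(x)=2F(x/2)$. Thus
\begin{equation}\label{eq:fixed}
 (Y_t^G,Y_0^G)\cong(Y_{t/2},Y_0).
\end{equation}
Equivariant cohomology $H_G^*$ is a module over $H_G^*(\mathrm{pt})=\Z_2[w]$,
where $\deg w=1$. For a critical value $c$ we write $c_\pm=c\pm\eta$, with
$\eta>0$ small.

\begin{lem}\label{lem:cells}
The space $H^*(Y_{c_+},Y_{c_-})$ has a basis $\{u_x\}$, indexed by the critical
points at level $c$ and permuted by $G$, with $\deg u_x=i(x)$. The module
$H_G^*(Y_{c_+},Y_{c_-})$ is the direct sum of one copy of $\Z_2$ for each
exchanged pair and one copy of $\Z_2[w]$ for each fixed $x$. The generator of
the latter lifts $u_x$, and its restriction to the fixed set is
$w^{\,i(x)-i(x/2)}u_{x/2}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:PS} and the deformation lemma, applied with an invariant
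pseudo-gradient field, the question is local near the critical points. There we
may replace $F$ by $S$, by convexity in $T$.

Since $S$ need not be of class $C^2$, we use the usual reduction to broken
extremals \cite{Maz}. In an exponential chart, write a variation as its linear
interpolant at $N+1$ equally spaced instants plus a field $\zeta$ vanishing at
those instants. We have $\|\zeta\|_\infty^2\le N^{-1}\|\zeta'\|_2^2$. So by
\eqref{eq:growth}, for $N$ large, $S$ is uniformly convex in $\zeta$ near the
critical point. The minimizer in $\zeta$ is a broken solution, which depends
smoothly on the nodes and on $T$, and the linear homotopy to it does not
increase $S$. This reduces $S$, equivariantly, to a smooth function of finitely
many variables with the same index and nullity.

By the equivariant Morse lemma, the local pair is the unit disk of the negative
space modulo its boundary. For a fixed $x$, this space is a representation of
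$G$ whose invariant part has dimension $i(x/2)$. Its Thom class has the stated
properties.
\end{proof}

For regular $t$ we define
\[
 \Hc(t)=H^*(Y_t,Y_0),\qquad \Hc_G(t)=H_G^*(Y_t,Y_0).
\]
Let $P_t(z)$ be the Poincar\'e polynomial of $\Hc(t)$, and $b(t)=P_t(1)$. We
also put
\[
 b_j=\dim H_j(\overline\Omega_E,\partial\Omega_E),\qquad
 P_0(z)=\sum_jb_jz^j,\qquad \beta=P_0(1).
\]
Note that $b_0=0$ and $b_m=1$.

\begin{lem}\label{lem:base}
For $t$ below the least positive critical value, the inclusion of the constant
paths, $(M,M\setminus\overline\Omega_E)\to(Y_t,Y_0)$, induces an isomorphism in
cohomology. In particular $P_t=P_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:PS} we may take $t$ as small as we like. Let $u=c_0/4$. A
path in $Y_t$ with $U\ge u/2$ meets the well and has $K\le Ct^2$. Shrink it
toward its initial point along short geodesics, by a fraction that depends
continuously on $U$, equal to $0$ for $U\le u/2$ and to $1$ for $U\ge u$. In
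this process $K$ at most doubles and $U$ changes by less than $u/2$. At the end
every path is either constant or has $U\le2u$.

Next compose the paths with the flow of $X$ for time $2$. This multiplies $K$
by a bounded factor. By \eqref{eq:virial}, the derivative of $U$ along the flow
is at most $\min\{0,U-c_0\}$, so a path with $U\le2u$ ends with $U\le-u$.

The whole homotopy takes $Y_t$ into $Y_{Ct}$, by \eqref{eq:compare}. It
preserves $Y_0$ and the set $M$ of constant paths. Its final map $f$ has values
in $W=M\cup\{U\le-u\}$. Consider
\[
 (M,M\cap Y_0)\longrightarrow(Y_t,Y_0)\stackrel{f}{\longrightarrow}
 (W,W\cap Y_0)\longrightarrow(Y_{Ct},Y_0).
\]
The composition of the first two maps is homotopic to the inclusion, which
induces an isomorphism by excision of $\{U\le-u\}$. The composition of the last
two is homotopic to the inclusion, which induces an isomorphism because $Ct$ is
below all positive critical values. So all three maps induce isomorphisms.
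\end{proof}

\begin{lem}\label{lem:life}
There is $C_1>0$ such that $H_*(Y_t,Y_0)\to H_*(Y_{t+C_1},Y_0)$ is zero for
every $t>0$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many open sets $O_1,\dots,O_n$ with the following
property. On $O_a$ there is a continuous choice of a path $c_a(z):[0,1]\to M$,
of uniformly bounded speed, from $z$ to a point of $\{V>E+1\}$. For this, use
the set $\{V>E+1\}$ itself, with constant paths, and finitely many coordinate
balls. Choose continuous functions $\chi_a:M\to[0,1]$, supported in $O_a$, with
$\max_a\chi_a\equiv1$.

Let $\lambda\in[0,1]$ and $\Theta>0$. Prolong a path of duration $T$ ending at
$z$ by $n$ successive excursions. The $a$-th excursion follows $c_a(z)$ for
time $\min\{2\lambda\chi_a(z),1\}$, rests for time
$\Theta\max\{2\lambda\chi_a(z)-1,0\}$, and returns the same way. After
reparameterization on $[0,1]$, this is a continuous deformation of pairs
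$(x,T)$. The moving parts increase $S$ by at most a constant $C_1$, which is
independent of $\Theta$. The rests decrease $S$, by at least $\Theta$ when
$\lambda=1$.

Take a relative cycle of $(Y_t,Y_0)$. Since $S$ is convex in $T$, a partition
of unity gives a continuous choice of $T$ on its compact support, with $S<t$
everywhere and $S<-C_1$ on the support of its boundary. Let $\Theta=t+C_1$. The
deformation keeps the cycle in $Y_{t+C_1}$ and its boundary in $Y_0$, and it
ends in $Y_0$.
\end{proof}

Put $C_2=C_1+1$. Lemmas \ref{lem:cells} and \ref{lem:life} and the exact
sequences of triples have the following consequence.

\begin{cor}\label{cor:window}
Let $t$ be regular. Every exponent of $P_t$ equals $i(x)-1$ for a critical
point $x$ with level in $]t,t+C_2[$. The number of such points is at least
$b(t)$; in particular $b$ is bounded. If $t>C_2$, every exponent of $P_t$ also
equals $i(x)$ for a critical point $x$ with level in $]t-C_2,t[$.\qed
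\end{cor}

\section{The Morse Index of the Iterates}\label{sec:index}

Fix a nondegenerate brake orbit $\gamma$, given by $q(t)$ with half period
$\tau$. Its image is an immersed arc, so after pulling back by an immersion we
may compute in $\R^m$. Write a variation of $(x,T)$ as $(\xi,\sigma T)$, with
$\xi$ a function of $t$. The second variation of $S$ is
\begin{equation}\label{eq:hess}
 \Qc(\xi,\sigma)=\int\Big(L_{vv}(\dot\xi-\sigma\dot q,\dot\xi-\sigma\dot q)
 +2L_{qv}(\xi,\dot\xi-\sigma\dot q)+L_{qq}(\xi,\xi)+2\sigma L_q\xi\Big)\dd t .
\end{equation}
We put $\Ic(\xi)=\Qc(\xi,0)$ and
$\Ec(\xi)=L_{vv}(\dot q,\dot\xi)+L_{qv}(\xi,\dot q)-L_q\xi$, which is the
linearized energy. Then
\begin{equation}\label{eq:hess2}
 \Qc(\xi,\sigma)=\Ic(\xi)-2\sigma\int\Ec(\xi)+\sigma^2\int L_{vv}(\dot q,\dot q).
\end{equation}
Let $i^-(k)\le i^+(k)$ be the indices of the two critical points of $\gamma^k$.
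They coincide for odd $k$. The \emph{index of $\gamma$} is
$i(\gamma)=i^\pm(1)$.

\begin{lem}\label{lem:low}
We have $i(\gamma)\ge2$. Moreover $i(\gamma)\ge m+1$ in each of the following
cases:
\begin{enumerate}
\item $M=\R^m$ and $H$ is convex in $(q,p)$;
\item $H$ is natural, and on the well the sectional curvature and the Hessian
of $V$ are nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Qc$ is nondegenerate, its index is at least the dimension of any
subspace on which $\Qc\le0$. Along $q$ we have $L+E=O(|\dot q|^2)$. So the
value of $S$ on $q|_{[a,\tau+a']}$ is $\ell+O(|a|^3+|a'|^3)$, and $\Qc$
vanishes on a plane.

In case (1), $L$ is concave in $q$. Consider the pairs $(\xi,\sigma)$ with
$\dot\xi=\sigma\dot q$, which form a space of dimension $m+1$. For these,
$\int L_q\xi=\int\dot p\,\xi=-\sigma\ell$, and so
$\Qc=\int L_{qq}(\xi,\xi)-2\sigma^2\ell\le0$. In case (2), use the same space
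with $\dot\xi$ the covariant derivative. The covariant form of \eqref{eq:hess}
gives
\[
 \Qc=-\int\big(g(R(\xi,\dot q)\dot q,\xi)+\mathrm{Hess}\,V(\xi,\xi)\big)
 -2\sigma^2\ell\le0 .\qedhere
\]
\end{proof}

For $\theta\in[0,\frac12]$, let $\Lambda(\theta)$ be the index of the Hermitian
form $\Ic$, integrated over $[0,2\tau]$, on the complex fields satisfying
$\xi(t+2\tau)=e^{2\pi i\theta}\xi(t)$. The function $\Lambda$ is nonnegative
and lower semicontinuous. It is locally constant except where $e^{2\pi i\theta}$
is a Floquet multiplier.

\begin{lem}\label{lem:bott}
Let $x$ be the critical point of $\gamma^k$ starting at a given end of
$\gamma$. Then
\begin{equation}\label{eq:bott}
 i(x)=i(\gamma)+\sum_{0<j<k/2}\Lambda(j/k)+
 \begin{cases}0,&k\text{ odd},\\ e,&k\text{ even},\end{cases}
\end{equation}
where $e$ depends on the chosen end but not on $k$, and
$0\le e\le\Lambda(\frac12^-)$. The discontinuities of $\Lambda$ in
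$]0,\frac12[$ are finite in number and irrational. Finally,
$\Lambda(0^+)\ge i(\gamma)$.
\end{lem}

\begin{proof}
Extend the fields on $[0,k\tau]$ to even $2k\tau$-periodic fields, and
decompose them under the translation by $2\tau$. The components are orthogonal
for $\Ic$. By \eqref{eq:hess2}, the variable $\sigma$ interacts only with the
$2\tau$-periodic component, and together they contribute $i(\gamma)$.

For $0<j<k/2$, the even real fields belonging to the eigenvalues
$e^{\pm2\pi ij/k}$ are the sums $\xi+\bar\xi$, where $\xi$ belongs to
$e^{2\pi ij/k}$ and $\xi(-t)=\bar\xi(t)$. Such $\xi$ make up a real form of the
complex eigenspace, so they contribute $\Lambda(j/k)$. For even $k$ there
remain the even antiperiodic fields. Their index $e$ satisfies
$e\le\Lambda(\frac12)\le\Lambda(\frac12^-)$. This proves \eqref{eq:bott}. The
nullity decomposes in the same way, so nondegeneracy excludes multipliers with
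rational $\theta\in\left]0,\frac12\right[$.

For the last assertion we use an identity obtained by integrating by parts,
with $\dot p=L_q$. If $h$ is a scalar function and $h\bar\zeta$ is periodic,
then
\[
 \Ic(h\dot q,\zeta)=\int_0^{2\tau}\dot h\,\overline{\Ec(\zeta)} .
\]
We also have $\Ec(h\dot q)=\dot h\,L_{vv}(\dot q,\dot q)$. Take a subspace of
dimension $i(\gamma)$ on which $\Qc$ is negative definite over $[0,\tau]$.
Extend its fields evenly and periodically, and complexify it. With
$\alpha=\pi\theta/\tau$, associate to $(\xi,\sigma)$ the field
\[
 \zeta=e^{i\alpha t}\xi+h\dot q,\qquad h=-\frac{\sigma}{i\alpha}\,e^{i\alpha t}.
\]
It has multiplier $e^{2\pi i\theta}$, and $\dot h=-\sigma e^{i\alpha t}$. The
two identities above and \eqref{eq:hess2} give
$\Ic(\zeta)=2\Qc(\xi,\sigma)+O(\alpha)$. For small $\theta>0$ this is negative
definite on the subspace.
\end{proof}

At the rational points of $]0,\frac12[$ we can therefore write
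\[
 \Lambda=\sum_sc_s\,\mathbf 1_{]0,\theta_s[},\qquad c_s\in\Z,
\]
a finite sum in which each $\theta_s$ is irrational or equal to $\frac12$. Put
$\hat\imath=\sum_sc_s\theta_s=\int_0^{1/2}\Lambda$. This is positive, since
$\Lambda(0^+)\ge2$. Formula \eqref{eq:bott} gives
\begin{equation}\label{eq:mean}
 i^\pm(k)\ge i(\gamma),\qquad i^\pm(k)=k\,\hat\imath+O(1).
\end{equation}

\begin{prop}\label{prop:recur}
Fix $k_0$. Let $n>k_0$ be an even integer such that each $n\theta_s$ is close
enough to an integer $a_s$, and put $d=\sum_sc_sa_s$. Then
\[
 i^\pm(n+k)=d+i^\pm(k),\qquad i^\pm(n-k)\le d\qquad(1\le k\le k_0).
\]
\end{prop}

\begin{proof}
For each $\theta_s$, whether irrational or equal to $\frac12$,
\begin{align*}
 \#\{j\ge1:j<(n+k)\theta_s\}&=a_s+\#\{j\ge1:j<k\theta_s\},\\
 \#\{j\ge1:j<(n-k)\theta_s\}&=a_s-1-\#\{j\ge1:j\le k\theta_s\}.
\end{align*}
Multiply by $c_s$, sum over $s$, and use \eqref{eq:bott}. The first line gives
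the equality. The second shows that a critical point of $\gamma^{n-k}$ has
index
\[
 d+\big(i(\gamma)-\Lambda(0^+)\big)-\sum_{0<j<k/2}\Lambda(j/k)
 +\begin{cases}0,&k\text{ odd},\\ e-\Lambda(\frac12^-),&k\text{ even}.\end{cases}
\]
By Lemma~\ref{lem:bott} this is at most $d$.
\end{proof}

\section{The Number of Brake Orbits}\label{sec:count}

We continue to assume that there are finitely many brake orbits
$\gamma_1,\dots,\gamma_r$, all nondegenerate. Their actions, indices and mean
indices are denoted by $\ell_j$, $i_j^\pm(k)$ and $\hat\imath_j$. Put
$i_*=\min_ji(\gamma_j)$.

\subsection{Doubling the level}
The double of a critical value is critical, so half of a regular value is
regular. The next lemma is the Smith inequality in our setting.

\begin{lem}\label{lem:smith}
For regular $t$ we have $b(t)\ge b(t/2)$. If equality holds, then the natural
map $\Hc_G(t)\to\Hc(t)$ is onto, and $G$ acts trivially on $\Hc(t)$.
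\end{lem}

\begin{proof}
By \eqref{eq:fixed}, restriction to the fixed set is a map
$\Hc_G(t)\to\Hc(t/2)\otimes\Z_2[w]$. For small $t$ it is an isomorphism,
because by Lemma~\ref{lem:base} both sides are identified with the equivariant
cohomology of the pair of constant paths. By Lemma~\ref{lem:cells}, the five
lemma and induction on the critical levels, $\Hc_G(t)$ is finitely generated
and the restriction becomes an isomorphism once $w$ is inverted. So $\Hc_G(t)$
has rank $b(t/2)$.

The Gysin sequence
\[
 \cdots\to\Hc_G(t)\stackrel{w}{\to}\Hc_G(t)\to\Hc(t)\to\Hc_G(t)
 \stackrel{w}{\to}\cdots
\]
shows that $b(t)$ is this rank plus twice the number of cyclic torsion
summands. If there are none, then $w$ is injective and $\Hc_G(t)\to\Hc(t)$ is
onto. Its image consists of invariant classes.
\end{proof}

By Corollary~\ref{cor:window}, $b$ has a maximum $b_*$, and $b_*\ge\beta$ by
Lemma~\ref{lem:base}. Fix an open interval $I$ of regular values on which
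$b=b_*$. By Lemma~\ref{lem:smith},
\begin{equation}\label{eq:stat}
 b(t)=b_*\quad\text{for every regular }t\in2^sI,\quad s=0,1,2,\dots
\end{equation}
These intervals are arbitrarily long. We now show that in them each iterate
raises the degree of a single class, by at most one. Define
\[
 \mu_{j,k}(z)=z^{\,i_j^+(k)-1}-z^{\,i_j^-(k)} .
\]

\begin{lem}\label{lem:moves}
If $c\in2^sI$ is a critical value, then
$P_{c_-}-P_{c_+}=\sum_{k\ell_j=c}\mu_{j,k}$.
\end{lem}

\begin{proof}
Write the coboundary map $\Hc(c_-)\to H^*(Y_{c_+},Y_{c_-})$ as
$\sum_x\delta_x(\cdot)\,u_x$. The linear functional $\delta_x$ vanishes outside
degree $i(x)-1$. We claim:
\begin{itemize}
\item[$(*)$] if $x,x'$ are the two critical points of one iterate at level $c$,
and $i(x)\le i(x')$, then $\delta_x=0$ or $\delta_x=\delta_{x'}$.
\end{itemize}

This implies the lemma. Indeed $b(c_+)=b(c_-)$, so the rank of the coboundary
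map is half the number of critical points, that is, the number of iterates at
level $c$. By $(*)$ the functionals $\delta_{x'}$, one for each iterate, span
all the $\delta_x$. So they are linearly independent. Hence each iterate lowers
the dimension of the kernel by one in degree $i(x')-1$, and contributes one
dimension to the cokernel in degree $i(x)$.

We prove $(*)$ by induction on $s$. It is vacuous for $s=0$. Let $s\ge1$, and
let $x,x'$ belong to $\gamma_j^k$. By \eqref{eq:stat} and
Lemma~\ref{lem:smith}, the map $\Hc_G(c_-)\to\Hc(c_-)$ is onto and $G$ acts
trivially on $\Hc(c_-)$. If $k$ is odd, then $G$ exchanges $u_x$ and $u_{x'}$,
and so $\delta_x=\delta_{x'}$.

Let $k$ be even. Then $x/2$ and $x'/2$ are the critical points of
$\gamma_j^{k/2}$, at the level $c/2\in2^{s-1}I$. We have $i(x/2)\le i(x'/2)$.
Indeed, by \eqref{eq:bott}, the difference $i(x'/2)-i(x/2)$ is zero if $k/2$ is
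odd, and equals $i(x')-i(x)$ if $k/2$ is even. So $(*)$ applies to the pair
$x/2$, $x'/2$.

Let $\delta_x^G:\Hc_G(c_-)\to\Z_2[w]$ be the coefficient, in the equivariant
coboundary map, of the generator attached to $x$. Its reduction modulo $w$
induces $\delta_x$. Restriction to the fixed set commutes with coboundary maps,
so Lemma~\ref{lem:cells} gives
\[
 w^{\,i(x)-i(x/2)}\,\delta_x^G(a)=\delta_{x/2}\big(a|_{\mathrm{Fix}}\big),
 \qquad a\in\Hc_G(c_-),
\]
where $\delta_{x/2}$ is extended $\Z_2[w]$-linearly. The same formula holds for
$x'$. If $\delta_{x/2}=0$, then $\delta_x^G=0$, and so $\delta_x=0$. Otherwise
$\delta_{x/2}=\delta_{x'/2}\ne0$, which forces $i(x/2)=i(x'/2)$. Then
\[
 \delta_x^G=w^{\,i(x')-i(x)}\,\delta_{x'}^G .
\]
Reducing modulo $w$, we get $\delta_x=\delta_{x'}$ if the two indices are
equal, and $\delta_x=0$ if they are not.
\end{proof}

\subsection{Recurrence and the count}
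Consider the series
\[
 \Pi(z)=\sum_{j=1}^r\sum_{k\ge1}\mu_{j,k}(z).
\]
By \eqref{eq:mean} it is a well-defined formal power series, divisible by
$z^{\,i_*-1}$.

\begin{prop}\label{prop:Pi}
$\Pi$ is a polynomial with nonnegative integer coefficients, and
\[
 \Pi(1)=b_*,\qquad \Pi(-1)=P_0(-1),\qquad \Pi'(1)\le r .
\]
If $b_*=\beta$, then $\Pi=P_0$.
\end{prop}

\begin{proof}
Call $\kappa_j=\hat\imath_j/\ell_j$ the \emph{slope} of $\gamma_j$. For each
slope $\kappa$, let $\Pi_\kappa$ be the part of $\Pi$ that comes from the
orbits of slope $\kappa$, and let $r_\kappa$ be their number. Throughout the
proof, $O(1)$ denotes a bound that depends only on the system.

By \eqref{eq:mean}, a critical point of slope $\kappa$ at level $c$ has index
$\kappa c+O(1)$. So by Corollary~\ref{cor:window}, for large $t$ we have a
splitting
\[
 P_t=\sum_\kappa P_{t,\kappa},
\]
in which the exponents of $P_{t,\kappa}$ are $\kappa t+O(1)$. At large levels,
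Lemma~\ref{lem:moves} holds for each slope separately.

Fix a large number $R$ and a small $\eta<\frac12\min_j\ell_j$. A linear flow on
a torus returns to any neighborhood of the origin with bounded gaps. Apply this
to the flow with frequencies $1/(2\ell_j)$ and $\theta_{j,s}/\ell_j$, where the
$\theta_{j,s}$ are the numbers $\theta_s$ of $\gamma_j$. We obtain an
arbitrarily large $\bar t$ and even integers $n_j$ with these properties:
\begin{itemize}
\item $[\bar t-R,\bar t+R]$ is contained in one of the intervals $2^sI$;
\item $|n_j\ell_j-\bar t|<\eta$ for every $j$;
\item Proposition~\ref{prop:recur} applies to $\gamma_j$ and $n_j$ for all $k$
with $k\ell_j\le2R$, with an integer $d$ such that
$|d-\kappa_j\bar t|<\frac12$.
\end{itemize}
The last inequality shows that $d$ depends only on the slope, and we write
$d=d_\kappa$. Put $t_\pm=\bar t\pm\eta$. Exactly one iterate of each orbit,
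namely $\gamma_j^{n_j}$, has its level between $t_-$ and $t_+$.

Apply Lemma~\ref{lem:moves} to all levels between $t_+$ and a regular value
$t'\in\left]\bar t+R-1,\bar t+R\right[$. At these levels
$\mu_{j,n_j+k}=z^{d_\kappa}\mu_{j,k}$. The exponents of $P_{t',\kappa}$, and
those of the terms of $z^{d_\kappa}\Pi_\kappa$ not yet reached, are at least
$d_\kappa+\kappa R-O(1)$. Hence
\[
 z^{-d_\kappa}P_{t_+,\kappa}\equiv\Pi_\kappa \pmod{z^{\kappa R-O(1)}} .
\]
The left side has degree $O(1)$, and $R$ is arbitrary. So $\Pi_\kappa$ is a
polynomial, and for large $R$
\begin{equation}\label{eq:after}
 P_{t_+,\kappa}=z^{d_\kappa}\Pi_\kappa .
\end{equation}
In particular $\Pi$ has nonnegative coefficients, and $\Pi(1)=b(t_+)=b_*$.

Between $t_-$ and $t_+$, Lemma~\ref{lem:moves} gives
$P_{t_-,\kappa}-P_{t_+,\kappa}=\sum_{\kappa_j=\kappa}\mu_{j,n_j}$. Now
$\mu_{j,k}(1)=0$, and $\mu_{j,k}'(1)=i_j^+(k)-1-i_j^-(k)\ge-1$. Therefore
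\[
 P_{t_-,\kappa}(1)=\Pi_\kappa(1),\qquad
 P_{t_+,\kappa}'(1)-P_{t_-,\kappa}'(1)\le r_\kappa .
\]
By Corollary~\ref{cor:window}, every exponent of $P_{t_-,\kappa}$ has the form
$i_j^\pm(n_j-k)$, with $\kappa_j=\kappa$ and $1\le k=O(1)$. By
Proposition~\ref{prop:recur} it is at most $d_\kappa$. So
$P_{t_-,\kappa}'(1)\le d_\kappa\Pi_\kappa(1)$. On the other hand,
\eqref{eq:after} gives
$P_{t_+,\kappa}'(1)=d_\kappa\Pi_\kappa(1)+\Pi_\kappa'(1)$. Thus
$\Pi_\kappa'(1)\le r_\kappa$, and summing over $\kappa$ gives $\Pi'(1)\le r$.

Next consider the tail
\[
 \sum_{\kappa_j=\kappa}\ \sum_{k>n_j}\mu_{j,k}
 =\Pi_\kappa-\sum_{\kappa_j=\kappa}\ \sum_{k\le n_j}\mu_{j,k}.
\]
By the right side, it is a polynomial of degree at most $d_\kappa+O(1)$. By the
left side, it agrees with $z^{d_\kappa}\Pi_\kappa$ up to order
$d_\kappa+\kappa R-O(1)$. So it equals $P_{t_+,\kappa}$, and hence
\[
 \Pi=P_{t_+}+\sum_{k\ell_j<t_+}\mu_{j,k}.
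\]
We have $\mu_{j,k}(-1)=-(-1)^{i_j^+(k)}-(-1)^{i_j^-(k)}$. By Lemmas
\ref{lem:cells} and \ref{lem:base} and the additivity of the Euler
characteristic, the right side equals $P_0(-1)$ at $z=-1$.

Finally, suppose that $b_*=\beta$. Then we may take
$I=\left]0,\min_j\ell_j\right[$, and Lemma~\ref{lem:moves} applies at every
critical level. So $P_0=P_t+\sum_{k\ell_j<t}\mu_{j,k}$ for every regular $t$.
The exponents of $P_t$ tend to infinity with $t$, and therefore $P_0=\Pi$.
\end{proof}

We can now state the main result of the paper.

\begin{teo}\label{thm:main}
Let $H$ be even and superlinear in the momenta, with positive definite Hessian
on the fibers. Let $E$ be a regular value of $V=H(\cdot,0)$ whose well
$\overline\Omega_E$ is compact and connected, with nonempty boundary. Assume
that all brake orbits of energy $E$ are nondegenerate. Let $r\le\infty$ be
their number and $i_*\ge2$ their least index, and put
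$b_j=\dim H_j(\overline\Omega_E,\partial\Omega_E;\Z_2)$ and $\beta=\sum_jb_j$.
Then:
\begin{enumerate}
\item $r\ge(i_*-1)\,\beta$, and in particular $r\ge\beta$;
\item $r\ge\min\big\{\sum_jj\,b_j,\ \beta+\sum_jb_{2j}+3\big\}$.
\end{enumerate}
\end{teo}

\begin{proof}
We may assume that $r$ is finite. It is positive by Lemma~\ref{lem:base} and
Corollary~\ref{cor:window}. All exponents of $\Pi$ are at least $i_*-1$, so
\[
 r\ge\Pi'(1)\ge(i_*-1)\,\Pi(1)\ge(i_*-1)\,\beta .
\]
This proves (1). If $b_*=\beta$, then $r\ge P_0'(1)=\sum_jj\,b_j$. Otherwise
$\Pi(1)\ge\beta+2$, because $\Pi(-1)=P_0(-1)$ fixes the parity of $\Pi(1)$. The
coefficients of even degree in $\Pi$ then add up to
\[
 \tfrac12\big(\Pi(1)+\Pi(-1)\big)\ge\sum_jb_{2j}+1 .
\]
Since $\Pi$ has no constant term, $\Pi'(1)$ is at least $\Pi(1)$ plus this sum.
This proves (2).
\end{proof}

\begin{cor}\label{cor:seifert}
Under the hypotheses of Theorem~\ref{thm:main}, there are at least $m$ brake
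orbits of energy $E$ in each of the following cases:
\begin{enumerate}
\item $m\le4$, whatever the topology of the well;
\item every brake orbit has index at least $m+1$;
\item $M=\R^m$ and $H$ is convex;
\item $H$ is natural, and on the well the sectional curvature is nonnegative
and $V$ is convex.
\end{enumerate}
If $m\le3$, there are at least $\sum_jj\,b_j$.
\end{cor}

\begin{proof}
Since $b_m=1$, the minimum in Theorem~\ref{thm:main}(2) is at least
$\min\{m,4\}$. For $m\le3$ it equals $\sum_jj\,b_j$. Case (2) follows from
Theorem~\ref{thm:main}(1), and Lemma~\ref{lem:low} reduces (3) and (4) to it.
\end{proof}

\begin{rem}
Case (3) covers every smooth compact convex hypersurface of $\R^{2m}$ with
positive curvature that is invariant under $(q,p)\mapsto(q,-p)$ and has
nondegenerate brake orbits. Nothing is assumed about its other periodic orbits.
The bound $m$ is attained by the harmonic oscillators whose frequencies have
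pairwise irrational ratios.
\end{rem}

\begin{rem}
Two things separate Corollary~\ref{cor:seifert} from Seifert's conjecture. One
is nondegeneracy, on which Lemmas \ref{lem:cells} and \ref{lem:moves} rely. The
other is the possibility that $b_*>\beta$ for a system with finitely many brake
orbits. If this could be excluded, Proposition~\ref{prop:Pi} would give
$r\ge\sum_jj\,b_j\ge m$ for all nondegenerate systems. We have not been able to
exclude it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Abb} A. Abbondandolo, \emph{Lectures on the free period Lagrangian
action functional}, J. Fixed Point Theory Appl. \textbf{13} (2013), 397--430.

\bibitem{Ben} V. Benci, \emph{Closed geodesics for the Jacobi metric and
periodic solutions of prescribed energy of natural Hamiltonian systems}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 401--412.

\bibitem{Bol} S. V. Bolotin, \emph{Libration motions of natural dynamical
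systems}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1978), no.~6, 72--77.

\bibitem{BK} S. V. Bolotin, V. V. Kozlov, \emph{Libration in systems with many
degrees of freedom}, J. Appl. Math. Mech. \textbf{42} (1978), 256--261.

\bibitem{Bos} W. Bos, \emph{Kritische Sehnen auf Riemannschen
Elementarraumst\"ucken}, Math. Ann. \textbf{151} (1963), 431--451.

\bibitem{Bott} R. Bott, \emph{On the iteration of closed geodesics and the
Sturm intersection theory}, Comm. Pure Appl. Math. \textbf{9} (1956), 171--206.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg, B. Z. G\"urel, \emph{Closed orbits
of dynamically convex Reeb flows: towards the HZ- and multiplicity
conjectures}, arXiv:2410.13093.

\bibitem{CG} D. Corona, F. Giannoni, \emph{Brake orbits for Hamiltonian systems
of classical type via Finsler geodesics}, arXiv:2111.06218.

\bibitem{FK} U. Frauenfelder, J. Kang, \emph{Real holomorphic curves and
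invariant global surfaces of section}, Proc. London Math. Soc. \textbf{112}
(2016), 477--511.

\bibitem{GGP05} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Orthogonal
geodesic chords, brake orbits and homoclinic orbits in Riemannian manifolds},
Adv. Differential Equations \textbf{10} (2005), 931--960; arXiv:math/0410391.

\bibitem{GGP10} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Existence of
orthogonal geodesic chords on Riemannian manifolds with concave boundary and
homeomorphic to the $N$-dimensional disk}, Nonlinear Anal. \textbf{73} (2010),
290--337.

\bibitem{GGP11} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Multiple brake
orbits and homoclinics in Riemannian manifolds}, Arch. Ration. Mech. Anal.
\textbf{200} (2011), 691--724.

\bibitem{GGP12} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Potential wells
with a unique brake orbit. Counterexamples to a conjecture by H. Seifert},
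arXiv:1203.5198.

\bibitem{GGP15} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Multiple brake
orbits in $m$-dimensional disks}, Calc. Var. Partial Differential Equations
\textbf{54} (2015); arXiv:1503.05805.

\bibitem{GGP20} R. Giamb\`o, F. Giannoni, P. Piccione, \emph{Multiple
orthogonal geodesic chords and a proof of Seifert's conjecture on brake
orbits}, arXiv:2002.09687v3.

\bibitem{GZ} H. Gluck, W. Ziller, \emph{Existence of periodic motions of
conservative systems}, in Seminar on Minimal Submanifolds, Princeton University
Press, 1983, 65--98.

\bibitem{KKK} J. Kim, S. Kim, M. Kwon, \emph{Equivariant wrapped Floer homology
and symmetric periodic Reeb orbits}, Ergodic Theory Dynam. Systems \textbf{42}
(2022), 1708--1763.

\bibitem{LZ} C. Liu, D. Zhang, \emph{Seifert conjecture in the even convex
case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1563--1604.

\bibitem{LX} P. Liu, D. Xie, \emph{Multiplicity of brake Reeb orbits on real
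prequantization bundles}, arXiv:2610.29917.

\bibitem{LoZ} Y. Long, C. Zhu, \emph{Closed characteristics on compact convex
hypersurfaces in $\R^{2n}$}, Ann. of Math. \textbf{155} (2002), 317--368.

\bibitem{Maz} M. Mazzucchelli, \emph{Critical Point Theory for Lagrangian
Systems}, Progress in Mathematics 293, Birkh\"auser, 2012.

\bibitem{Sei} H. Seifert, \emph{Periodische Bewegungen mechanischer Systeme},
Math. Z. \textbf{51} (1948), 197--216.

\bibitem{She} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of
Math. \textbf{195} (2022), 775--839.

\bibitem{Wein} A. Weinstein, \emph{Periodic orbits for convex Hamiltonian
systems}, Ann. of Math. \textbf{108} (1978), 507--518.

\end{thebibliography}
\end{document}
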